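\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ad}{ad}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1:}}

\begin{document}
\centerline{\large\bf A Converse Theorem for Master Symmetries}
\centerline{\large\bf of Lattice Equations}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For scalar lattice equations with infinitely many canonical
densities, every local or weakly nonlocal master symmetry is shown to
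be a nonisospectral flow of the formal recursion operator. If one
local master symmetry has a spectral law of degree at least two, then
the laws of all local ones lie in a single copy of $sl_2$. As
applications, the known Virasoro families of the Volterra and Toda
lattices are proved to be complete, and the Bogoyavlensky lattices of
order at least two are proved to have no weakly nonlocal master
symmetry beyond their hierarchy and the scaling.
\end{abstract}

\section{Introduction}

Higher symmetries are a standard test for the integrability of a
lattice equation $u_t=K(u)$. An infinite hierarchy of them leads to a
formal recursion operator $Q$, and the residues of the powers of $Q$
are conserved. These canonical densities underlie the classification
of integrable lattices \cite{LY,Yam,Adler}.

Master symmetries \cite{Fu} generate such hierarchies. Fuchssteiner
and Ma \cite{FM,MF} constructed them from discrete zero curvature
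equations: the flows $\rho_l$ with $\la_t=\la^{l+1}$ are master
symmetries and form a centreless Virasoro algebra. Other
constructions use recursion operators \cite{OZF,ZTOF,W1}, a direct
search for local fields \cite{CY}, or $sl_2$-modules built around the
scaling \cite{W2}. Many further examples are found in
\cite{KMW,Xe,LZ}. These are existence results. They do not tell
whether the nonisospectral flows give all master symmetries, or how
much of the Virasoro algebra can be local. Nor do they tell whether
the highly nonlocal master symmetry of the Bogoyavlensky lattices
\cite{ZTOF,W1,KMW} can be replaced by a simpler one. In the direction
of necessary conditions, the closest work known to us is that of
Sergyeyev \cite{S1,S2} on partial differential equations. He showed by
a residue argument that a nontrivial canonical density makes the
leading coefficient of a symmetry of high order independent of $t$.

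The aim of this paper is to answer these three questions. We prove the
following.
\begin{itemize}
\item The implication of \cite{FM} has a general converse. A master
symmetry $X$ satisfies $Q_\tau=[X',Q]+f(Q)$ along $u_\tau=X$
(Theorem \ref{conv}). No Lax pair, hereditary operator or homogeneity
is assumed.
\item If a local master symmetry with $\deg f\ge2$ exists, then after
one change of the spectral parameter the law of every local master
symmetry is a polynomial of degree at most two (Theorem \ref{sl2}).
The Toda lattice shows that this is sharp.
\item All local and weakly nonlocal master symmetries, of any degree
and with arbitrary dependence on $n$, are determined for the Volterra,
Toda and Bogoyavlensky lattices (Theorem \ref{list}).
\end{itemize}

Section 2 discusses formal recursion operators and fixes the class of
vector fields. Section 3 contains the general theorems. Section 4
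applies them to three families of lattices, and Section 5 adds some
remarks on their scope.

\section{Formal recursion operators}

Fix a domain $\Omega\subset\C$. A \emph{local function} is a sequence
$a=(a(n))_{n\in\mathbb Z}$ in which $a(n)$ is a meromorphic function
of $u(n-N),\dots,u(n+N)\in\Omega$, with $N$ independent of $n$. It is
\emph{autonomous} if it has no explicit dependence on $n$. By $\A$ we
denote either the ring $\A_{\rm all}$ of all local functions, or the
ring $\A_{\rm pol}$ of polynomials in $n$ with autonomous
coefficients. We write
\[
(Ea)(n)=a(n+1),\quad a^{(j)}=E^ja,\quad \Delta=E-1,\quad
\pa_j=\pa/\pa u^{(j)},
\]
\[
a'=\sum_j(\pa_ja)E^j,\qquad D_Xa=a'[X],\qquad [X,Z]=X'[Z]-Z'[X].
\]
The kernel of $\Delta$ in $\A$ is $\C$.

A \emph{local series} is a sum $Y=\sum_{j\le N}y_jE^j$ with
$y_j\in\A$. Its order is the largest $j$ with $y_j\ne0$, and
$\res Y=y_0$. The symbol $O(N)$ stands for a series of order at most
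$N$. The order of a function $X$ is that of $X'$, so it measures the
dependence on the right only. A \emph{point field} is a function
$X=\varphi(n,u)$.

We call $h\in\A$ \emph{trivial}, and write $h\equiv0$, if
$\gamma=\delta h/\delta u=\sum_jE^{-j}\pa_jh$ vanishes. We use these
standard facts \cite{Ku}. Elements of $\Delta\A$ are trivial, the
residue of a commutator lies in $\Delta\A$, the operator $\gamma'$ is
self-adjoint, and
\begin{equation}\label{var}
\delta(D_Xh)/\delta u=D_X\gamma+X'^\dagger\gamma .
\end{equation}
In particular $D_X$ preserves triviality. The Lie derivative
$L_XY=D_XY-[X',Y]$ is a derivation of the ring of series, and
\begin{equation}\label{lie}
[X,Z]'=L_ZX'-D_XZ'=D_ZX'-L_XZ',\qquad L_{[X,Z]}=L_ZL_X-L_XL_Z .
\end{equation}

Consider an equation $u_t=K$, where $K\in\A$ has order $m\ge1$ and
$\pa_mK$ is invertible. A \emph{formal recursion operator} is a local
series $Y$ with $L_KY=0$. Let $\F=\C((\la^{-1}))$.

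\begin{defi}
A local series $Q=qE^d+\cdots$, with $d\ge1$ and $q$ invertible, is
called a basic operator of $u_t=K$ if, among local series, both the
kernel of $L_K$ and the centralizer of $Q$ equal $\{g(Q):g\in\F\}$.
\end{defi}

This property replaces the uniqueness property of \cite{FM}. In the
two main situations it costs nothing beyond formal integrability.

\begin{lem}\label{basic}
Let $R$ be a formal recursion operator of order $m$.

{\rm(a)} If $m=1$, then $R$ is basic.

{\rm(b)} If $K$ and $R$ are autonomous and $\A=\A_{\rm pol}$, then an
autonomous basic operator exists.
\end{lem}

Adler \cite{Adler} proved that an autonomous equation with autonomous
symmetries of arbitrarily high order has an autonomous formal recursion
operator of order $m$. He also described the autonomous kernel of
$L_K$, and the proof below follows the same lines.

\begin{proof}
Let $a\in\A$ be invertible and $s\ge1$, with $s=1$ in case (a). We
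claim that a nonzero solution of
\begin{equation}\label{lead}
y\,a^{(N)}=a\,y^{(s)}
\end{equation}
is invertible and unique up to a constant factor. In case (a) the
recurrence shows that no $y(n)$ vanishes, and the ratio of two
solutions is $E$-invariant. In case (b) let
$y=y_kn^k+y_{k-1}n^{k-1}+\cdots$ with $y_k\ne0$. If $k\ge1$, the
autonomous function $r=y_{k-1}/y_k$ satisfies $r=r^{(s)}+ks$, which is
impossible. So solutions are autonomous, and their ratios are constant.

The leading coefficient of an element of $\ker L_K$ of order $N$
solves (\ref{lead}) with $(a,s)=(\pa_mK,m)$. Hence $\ker L_K$ is closed
under inversion and its orders form a group $d\mathbb Z$. Take $Q$ of
order $d$ in it, with $Q=R$ in case (a). Subtracting leading terms one
by one gives $\ker L_K=\{g(Q)\}$. In the same way the centralizer of
$Q$ is $\{g(S)\}$ for some series $S$, and $Q=g_0(S)$. Since $L_KS$
commutes with $Q$, it commutes with $S$, and $0=L_KQ=g_0'(S)L_KS$.
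Thus $L_KS=0$ and the two sets coincide. In case (b), $\pa/\pa n$
commutes with $L_K$, so $\pa Q/\pa n$ commutes with $Q$. Writing
$R=g(Q)$ we get $g'(Q)\,\pa Q/\pa n=0$, so $Q$ is autonomous.
\end{proof}

\begin{lem}\label{stab}
Let $Q$ be basic. There is $r_0\ge0$ such that every local series $Z$
with $[Z,Q]=O(d)$ has the form $g(Q)+O(r_0)$. Moreover, for such
series of order at most $r$, the parts of positive order span a space
of dimension at most $rd$.
\end{lem}

\begin{proof}
Let $T_j(N)$ be the space of sums $Z=\sum_{i=0}^{j-1}z_iE^{N-i}$ with
$[Z,Q]=O(N+d-j)$. On each residue class of $n$ modulo $d$, a local
solution of $zq^{(N)}=qz^{(d)}$ is unique up to a constant factor.
Hence $\dim T_j(N)\le jd$, and the case $j=N=r$ is the second
assertion.

Under truncation the $T_j(N)$ form an inverse system of
finite-dimensional spaces. Their images in $T_1(N)$ therefore
stabilize from some $j(N)$ on, and each element of the stable image
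lifts to the inverse limit, that is, to a series commuting with $Q$.
Multiplication by $Q$ identifies the systems for $N$ and $N+d$, so
$r_0=\max_Nj(N)$ is finite. If $Z$ has order $N>r_0$ and $[Z,Q]=O(d)$,
its truncation lies in $T_N(N)$. So its leading term is that of some
$cQ^e$. We subtract $cQ^e$ and repeat.
\end{proof}

Most of the flows in \cite{FM} contain $\Delta^{-1}$, which we
interpret as follows. Choose a basis $\eta_\alpha$ of the conserved
densities modulo $\Delta\A$, so that $D_K\eta_\alpha=\Delta J_\alpha$
with $J_\alpha\in\A$. Introduce symbols $\theta_\alpha$ and put
\[
\B=\A\oplus\bigoplus_\alpha\A\theta_\alpha,\qquad
E\theta_\alpha=\theta_\alpha+\eta_\alpha,\quad
D_K\theta_\alpha=J_\alpha,\quad
\theta_\alpha'=\sum_{j\ge1}E^{-j}\eta_\alpha' .
\]
The finite sums $X=X_0+\sum\theta_\alpha X_\alpha\in\B$, with arbitrary
$X_0,X_\alpha\in\A$, are called \emph{weakly nonlocal}. If $\Delta X$
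is local, then all $X_\alpha$ are constants, and if $\Delta X=0$, then
$X\in\C$.

The rules $D_KE=ED_K$, $(Eb)'=Eb'$ and $(D_Kb)'=D_K(b')+b'K'$ hold for
$b\in\B$. For $b=\theta_\alpha$ the last one is checked by multiplying
on the left by $\Delta$. So $[K,X]=D_XK-D_KX$ and $L_XQ$ are defined
for $X\in\B$, and the calculation behind (\ref{lie}) gives
\begin{equation}\label{lieB}
[K,X]'=D_XK'-L_KX',\qquad L_{[K,X]}Q=-L_KL_XQ .
\end{equation}

\section{From master symmetries to nonisospectral flows}

Throughout this section $Q$ is a basic operator. The functions
$\res g(Q)$, $g\in\F$, are the \emph{canonical densities}. We write
$h_k=\res Q^k$ and assume that some $h_k$ is nontrivial. Let
$\kappa\ge1$ be the least such $k$.

\begin{defi}
A field $X\in\B$ is called a master symmetry of $u_t=K$ if
$\ad_K^jX=0$ for some $j\ge1$. A field $X$ is said to have the law
$f\in\F$ if $L_XQ=f(Q)$. Its weight is $\deg f-1$, or $-\infty$ if
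$f=0$.
\end{defi}

The case $j=2$ is the definition used in \cite{FM}. Allowing every $j$
covers all symmetries $\sum_it^i\ad_K^iX/i!$ that are polynomial in
$t$. The equation $L_XQ=f(Q)$ is the compatibility condition of
\[
Q\psi=\la\psi,\qquad \psi_\tau=X'\psi,\qquad \la_\tau=f(\la).
\]
By (\ref{lie}), the local fields having a law form a Lie algebra $\N$.
If $X,Z\in\N$ have laws $f,g$, then $[X,Z]$ has the law
$\lb f,g\rb=f'g-fg'$. For $X\in\N$ with law $f$, and any $g\in\F$,
\begin{equation}\label{act}
D_X\res g(Q)\equiv\res\,(fg')(Q).
\end{equation}

\begin{thm}\label{conv}
{\rm(a)} Every local master symmetry has a law.

{\rm(b)} Suppose that infinitely many canonical densities are linearly
independent modulo trivial ones. Then every master symmetry
$X=X_0+\sum\theta_\alpha X_\alpha\in\B$ has a law, and each $X_\alpha$
has the law $0$.
\end{thm}

\begin{proof}
(a) We first show that $\ker L_K^2=\ker L_K$ on local series. This is a
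lattice counterpart of the residue argument in
\cite[Proposition 2]{S2}, and the series $M$ below is of the type
introduced by Orlov and Schulman \cite{OS}. Suppose that
$L_KY=g(Q)\ne0$, and put $M=Yg(Q)^{-1}$. Then $L_KM=1$, so
$L_K[M,Q]=0$ and $[M,Q]=\phi(Q)$ with $\phi\in\F$. If $\phi=0$, then $M$
commutes with $Q$, which forces $L_KM=0$. If $\phi\ne0$, then
\[
Q^\kappa=[M\phi(Q)^{-1}Q^\kappa,Q],
\]
so $h_\kappa\equiv0$. Both conclusions are false. Hence
$\ker L_K^j=\ker L_K$ for all $j\ge1$. By (\ref{lieB}), $\ad_K^jX=0$
implies $L_K^j(L_XQ)=0$, and (a) follows.

(b) The coefficient of $\theta_\alpha$ in $\ad_K^jX$ is
$\ad_K^jX_\alpha$. So each $X_\alpha$ is a local master symmetry, with
a law $f_\alpha$, and
\[
Y=L_XQ=Y_0+\sum\theta_\alpha f_\alpha(Q),
\]
where $Y_0$ is local. The series $[Y,Q]$ is local and is annihilated
by $L_K^j$. Hence $[Y,Q]=\phi(Q)$.

If $\phi\ne0$, then $h_k=\res[Y\phi(Q)^{-1}Q^k,Q]=\Delta b_k$ for
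every $k$, where $b_k\in\B$ contains only the finitely many
$\theta_\alpha$ present in $X$. Their coefficients in $b_k$ are
constant, because $h_k$ is local. So all $h_k$ lie in a
finite-dimensional space modulo $\Delta\A$, against the hypothesis.
Thus $[Y,Q]=0$.

Suppose that some $f_\alpha\ne0$. Let $e$ be the largest of their
degrees and $c_\alpha$ the coefficient of $\la^e$ in $f_\alpha$. Since
$[\theta_\alpha,Q]=(\theta_\alpha-\theta_\alpha^{(d)})qE^d+\cdots$, we
obtain
\[
0=\res\big([Y,Q]Q^{-e-1}\big)=-d\sum c_\alpha\eta_\alpha
\pmod{\Delta\A}.
\]
This contradicts the independence of the $\eta_\alpha$. So all
$f_\alpha$ vanish, $Y$ is local, and $Y\in\ker L_K^j=\ker L_K$.
\end{proof}

We next ask which laws a local field can have.

\begin{thm}\label{weight}
If $X\in\N$ has weight $w\ge1$, then $w=\kappa$.
\end{thm}

\begin{proof}
Let $f=c\la^{w+1}+\cdots$ with $c\ne0$. The density $h_{\kappa-w}$ is
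trivial, so (\ref{act}) gives
$0\equiv D_Xh_{\kappa-w}\equiv c(\kappa-w)h_\kappa$.
\end{proof}

Negative weights need more work. We call a density $h$ \emph{regular}
if $\gamma=\delta h/\delta u$ has order $N\ge1$ and $\pa_N\gamma$ is
invertible.

\begin{lem}\label{point}
Let $h$ be regular and let $X\in\A$ have order at most $0$. If
$\delta(D_Xh)/\delta u$ is a function of $n$ alone, then $X$ is a point
field.
\end{lem}

\begin{proof}
Otherwise let $M\ge1$ be the largest integer with $\pa_{-M}X\ne0$.
Applying $\pa_{M+N}$ to (\ref{var}) gives
$0=E^M(\pa_{-M}X\cdot\pa_N\gamma)$, a contradiction.
\end{proof}

\begin{thm}\label{sl2}
Suppose that $Q$ is autonomous, or that some canonical density is
regular. Suppose also that some local master symmetry has positive
weight. Then the nonzero laws of $\N$ have weights in
$\{\kappa,0,-\kappa\}$, and there is a formal recursion operator
$R=\mu(Q)$, with $\deg\mu=\kappa$, such that every local master
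symmetry $X$ satisfies
\[
L_XR=c_2R^2+c_1R+c_0
\]
with constants $c_i$ depending on $X$.
\end{thm}

\begin{proof}
Let $\W$ be the set of weights of the nonzero laws of $\N$. We have
\begin{equation}\label{witt}
\lb\la^{a+1},\la^{b+1}\rb=(a-b)\la^{a+b+1},
\end{equation}
so $\W$ is closed under sums of distinct elements. By Theorem
\ref{weight} its only positive element is $\kappa$. Assume that it
contains a negative $w\ne-\kappa$. Adding $\kappa$ repeatedly, we reach
a positive element of $\W$, which must be $\kappa$. So $\kappa$ divides
$w$, and $0,-\kappa,-2\kappa\in\W$. Then all negative multiples of
$\kappa$ lie in $\W$. We derive a contradiction in four steps.

\step1 \emph{A regular canonical density exists.} Only the case of
autonomous $Q$ needs proof. Suppose that $\res g(Q)\equiv0$ with
$\deg g=j\kappa$, $j\ge1$. Applying a field of weight $-\kappa$ to it
$j-1$ times, we get $h_\kappa\equiv0$ by (\ref{act}). Hence
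$h_\kappa,h_{2\kappa},\dots$ have linearly independent variational
derivatives $\gamma$. If none of these densities is regular, each
$\gamma$ is a function of $u$ alone, since $\gamma'$ is self-adjoint.
Write $D_K\gamma+K'^\dagger\gamma=0$ at $n=0$ and give generic values
to all variables except $u(-m)$. As $\pa_mK$ is invertible, this
expresses $\gamma(u(-m))$ as a linear combination of fixed functions,
whose number depends only on $K$. The same values serve for any finite
family of $\gamma$'s. So the $\gamma$'s span a finite-dimensional
space, which is false.

Fix a regular density $h=\res g_0(Q)$ and put $k=\deg g_0$.

\step2 \emph{All negative weights occur at bounded order.} Take
$Z\in\N$ with law $f_Z=\la+\cdots$ and order at most $r_1$, where
$r_1\ge0$. Put $r=r_0+r_1$. Let $X\in\N$ have law
$f=c\la^{w+1}+\cdots$, with $c\neq0$ and $w<0$, and order $s>r$. Then
$[X',Q]=D_XQ-f(Q)=O(d)$. By Lemma \ref{stab}, $X'=g(Q)+B$ with
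$B=O(r_0)$ and $\deg g=e=s/d>0$. By (\ref{lie}),
\[
[X,Z]'=(f_Zg')(Q)+L_ZB-D_XZ'=(f_Zg')(Q)+O(r).
\]
So $[X,Z]-eX$ has order less than $s$. Its law is
$(w-e)c\la^{w+1}+\cdots$, again of weight $w$. Repeating this, we reach
a field of weight $w$ and order at most $r$.

\step3 \emph{Arbitrarily negative weights occur among point fields.}
Take $rd+1$ fields of order at most $r$ with distinct weights $\le-k$.
By Lemma \ref{stab}, a nontrivial linear combination $X$ of them has
order at most $0$. Its weight is one of the chosen weights. By
(\ref{act}) we have $D_Xh\equiv0$, so $X$ is a point field by Lemma
\ref{point}.

\step4 Let $\mathcal P$ be the Lie algebra of point fields $\varphi$
with $D_\varphi h\equiv0$. By (\ref{var}) they satisfy
\[
\sum_{j=-N}^N(\pa_j\gamma)\,\varphi^{(j)}+\gamma\,\pa_0\varphi=0,
\qquad\gamma=\delta h/\delta u .
\]
Write this at the site $n-N$ and give generic values to all variables
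except $u(n)$. As in Step 1, the functions $\varphi(n,\cdot)$ span a
space of dimension at most $2N+1$. Point fields are bracketed site by
site. So at each site $\mathcal P$ acts as a finite-dimensional Lie
algebra of vector fields on a line. By Lie's theorem (see
\cite[Chapter 2]{Ol}), such an algebra is isomorphic to a subalgebra of
$sl_2(\C)$. In $sl_2(\C)$ the operator $\ad_X^3$ is a multiple of
$\ad_X$. Hence
\[
[\ad_X^3Y,\ \ad_XY]=0\qquad\text{for all }X,Y\in\mathcal P .
\]
By Step 3 we may take $X,Y\in\mathcal P\cap\N$ with distinct negative
weights $a,b$. By (\ref{witt}), $\ad_XY$ and $\ad_X^3Y$ have the
distinct weights $a+b$ and $3a+b$. So their bracket has a nonzero law.
This contradiction shows that $\W\subset\{\kappa,0,-\kappa\}$.

\smallskip
It remains to find $\mu$. The space of laws has dimension $|\W|$. If
$0\notin\W$, it is spanned by one law $f_+$ of weight $\kappa$.
Otherwise take a law $f_0=\la+\cdots$. By (\ref{witt}) the map
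$f\mapsto\lb f,f_0\rb$ is triangular, with the elements of $\W$ as
eigenvalues. So it has an eigenbasis consisting of $f_+$, $f_0$ and
possibly $f_-$, of weights and eigenvalues $\kappa,0,-\kappa$.

Let $\nu\in\F$ be the primitive of $1/f_+$ without constant term. It
exists because $\deg f_+\ge2$, and it has degree $-\kappa$. The equation
$\lb f_+,f_0\rb=\kappa f_+$ gives $f_0/f_+=-\kappa\nu$. For
$\phi=f_-/f_+$, the equation $\lb f_-,f_0\rb=-\kappa f_-$ becomes
$\nu\phi'=2\nu'\phi$, so $\phi$ is a multiple of $\nu^2$. Thus
$f\nu'\in\langle1,\nu,\nu^2\rangle$ for every law $f$. With
$\mu=1/\nu$ we get $f\mu'\in\langle\mu^2,\mu,1\rangle$, and Theorem
\ref{conv}(a) completes the proof.
\end{proof}

To obtain complete lists, we must recover a master symmetry from its
law. Call $Q$ \emph{rigid} if, for every $w\ge0$ and every series $Z$
over $\B$,
\begin{equation}\label{rigid}
[Z,Q]=O((w+1)d)\quad\Longrightarrow\quad Z=g(Q)+O(wd).
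\end{equation}
If $d=1$, then $Q$ is rigid. Indeed, if $Z$ has order $N>w$, the
leading coefficient of $ZQ^{-N}$ is $E$-invariant and hence constant.

\begin{thm}\label{compl}
Let $Q$ be rigid and satisfy the hypothesis of Theorem
{\rm\ref{conv}(b)}. Suppose that for each $e\ge1$ there is a local
symmetry $K_e$ of order $ed$ with law $0$. Suppose also that, for some
$w_0<0$, the only field in $\N$ of order $\le0$ and weight $\le w_0$ is
zero. Then every master symmetry in $\B$ of weight $\le w_0$ is a
linear combination of the $K_e$.
\end{thm}

\begin{proof}
Let $X=X_0+\sum\theta_\alpha X_\alpha$ be such a field. Then
$[X',Q]=O(d)$, so $X'=g(Q)+O(0)$. The coefficient of $\theta_\alpha$ in
$X'$ is $X_\alpha'$, so $X_\alpha$ has order at most $0$. Its law is
$0$ by Theorem \ref{conv}(b), hence $X_\alpha=0$. Likewise
$K_e'=g_e(Q)+O(0)$ with $\deg g_e=e$. Subtracting a combination of the
$K_e$ lowers the order of $X$ to at most $0$ and keeps its law. The
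result is therefore zero.
\end{proof}

\section{Application to lattice hierarchies}

We now take $\A=\A_{\rm all}$, so that any dependence on $n$ is
allowed. In each example $K_1=K,K_2,\dots$ is the usual hierarchy,
$\rho_0$ is the scaling, and $\rho_l=Q^l\rho_0$.

\begin{thm}\label{list}
The weakly nonlocal master symmetries, and the local ones, are exactly
the linear combinations of the $K_e$, $e\ge1$, and the following
fields.
\[
\begin{array}{l|l|l}
\text{lattice}&\text{weakly nonlocal}&\text{local}\\ \hline
\text{Volterra}&\rho_l,\ l\ge0&\rho_0,\ \rho_1\\
\text{Toda}&\rho_l,\ l\ge-1&\rho_{-1},\ \rho_0,\ \rho_1\\
\text{Bogoyavlensky, }m\ge2&\rho_0&\rho_0
\end{array}
\]
\end{thm}

The proof occupies the three examples. In all of them we shall have
$\kappa=1$, $L_{\rho_0}Q=Q$ and $[K_e,\rho_0]=eK_e$, the last two by
homogeneity. This implies that \emph{each $K_e$ has the law $0$}.
Indeed, its law $f$ satisfies $\lb f,\la\rb=ef$, so $f\neq0$ would have
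weight $e$. Theorem \ref{weight} excludes this for $e\ge2$, and
$L_KQ=0$ excludes it for $e=1$.

\medskip\noindent{\bf Example 4.1.} {\it The Volterra lattice.} We use
a notation that also serves for the Toda lattice:
\begin{equation}\label{three}
K=a(u^{(1)}-u^{(-1)}),\qquad
Q=aE+q_0+aE^{-1}+K\Delta^{-1}\gamma_0,
\end{equation}
where $\gamma_0=\varepsilon/a$ and $\varepsilon=\pa_0a$. Here $a=u$,
$q_0=u+u^{(1)}$ and $\rho_0=u$. Up to sign, $K$ and $Q$ are $K_0$ and
$\Phi$ of \cite[Example 4.1]{FM}. It is classical \cite{OZF,ZTOF} that
$L_KQ=0$, that $K_e=Q^{e-1}K$ is a homogeneous polynomial symmetry of
order $e$, and that $\gamma_0K_e=\Delta b_e$ for a homogeneous
polynomial $b_e$ of positive degree.

\step1 Since $m=d=1$, the operator $Q$ is basic and rigid. At a
constant $u=c$ we have $Q=c(E+2+E^{-1})$, so $h_k=\binom{2k}kc^k$. For
an autonomous density, $\delta h/\delta u$ at $u=c$ is the derivative
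of $h|_{u=c}$ with respect to $c$. Hence $h_1,h_2,\dots$ are
independent modulo trivial densities.

\step2 We show by induction that $\rho_l\in\B$, that its coefficients
of the $\theta_\alpha$ are combinations of the $K_e$, and that
\begin{equation}\label{Krho}
[K,\rho_l]\in K_{l+1}+\langle K_1,\dots,K_l\rangle .
\end{equation}
Relation (\ref{Krho}) is known from \cite{FM}. The point here is
membership in $\B$.

Put $P=\varepsilon^{(-1)}+\varepsilon E^{-1}$. Then
$D_K\log a=\Delta Pu$, and applying $D_X$ gives
\begin{equation}\label{cos}
D_K(\gamma_0X)+\gamma_0[K,X]=\Delta PX,\qquad X\in\B .
\end{equation}
In particular $D_Kb_e=PK_e$, the constant being zero by homogeneity.
Let $X=\rho_l$. Summation by parts gives
$\gamma_0X=\Delta\sum\theta_\alpha\beta_\alpha+\eta$, where $\eta$ is
local and $\beta_\alpha$ is the combination of the $b_e$ with
$\Delta\beta_\alpha=\gamma_0X_\alpha$. The function
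$PX-D_K\sum\theta_\alpha\beta_\alpha$ is local, so (\ref{Krho}) and
(\ref{cos}) show that $\eta$ is conserved. Hence $\gamma_0X=\Delta\xi$
with $\xi\in\B$, and
\[
\rho_{l+1}=(aE+q_0+aE^{-1})X+K\xi
\]
has the stated form. By (\ref{cos}), $PX-D_K\xi$ is a primitive of
$\gamma_0[K,X]$. With this primitive the terms containing $\xi$ cancel
in $[K,QX]-Q[K,X]$, and what remains is the difference operator
$-L_KQ=0$ applied to $X$. Another primitive changes $Q[K,X]$ by a
multiple of $K$. This gives (\ref{Krho}) for $l+1$.

Next let $X\in\B$ have law $f$ and weight $w$, and put
$w_+=\max(w,0)$. By rigidity $X'=g(Q)+B$ with $B=O(w_+)$. Since
$K'=Q+O(0)$, formula (\ref{lieB}) gives
\[
[K,X]'=D_XK'-L_KB=D_XQ-[B,Q]+O(w_+)=f(Q)+O(w_+).
\]
Comparing with (\ref{Krho}), we see that $\rho_l$ has weight $l$ for
every $l\ge1$.

\step3 We show that a field $X\in\N$ of order $\le0$ and weight
$\le-1$ vanishes. For later use we assume only that $Q=uE^m+\cdots$ and
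$h_1\equiv(m+1)u$. The coefficient of $E^m$ in $L_XQ=O(0)$ gives
\[
X=u(y^{(-m)}-y),\qquad y=E^m\pa_0X .
\]
So $y=\pa_0X-X/u$ has order at most $0$. Also $X\equiv0$, by
(\ref{act}) applied to $h_1$. If $y$ depends on some $u^{(-j)}$, take
$j\ge0$ maximal. Then
\[
0=\pa_{j+m}(\delta X/\delta u)=E^{j+m}\pa_0\pa_{-j-m}X
=E^{j}\pa_{-j}y\ne0 .
\]
So $y$ depends on $n$ alone. Then $y^{(-m)}=\pa_0X=y^{(-m)}-y$, whence
$y=0$ and $X=0$.

\step4 A master symmetry in $\B$ has a law, by Theorem \ref{conv}.
Subtracting a combination of the $\rho_l$ makes its weight negative,
and Theorem \ref{compl} applies with $w_0=-1$. A combination that
contains some $\rho_l$ with $l\ge2$ is not local, by Theorem
\ref{weight}. The field
\[
\rho_1=u\big((n+2)u^{(1)}+u-(n-1)u^{(-1)}\big)
\]
is local. This proves the first row of Theorem \ref{list}.

\medskip\noindent{\bf Example 4.2.} {\it The Toda lattice.} Consider
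\[
p_t(n)=v(n+1)-v(n),\qquad v_t(n)=v(n)\big(p(n)-p(n-1)\big).
\]
Following \cite{LY}, we write it as one scalar equation by setting
$u(2n)=v(n)$ and $u(2n+1)=p(n)$. The equation and its recursion
operator $\Phi$ of \cite[Example 4.2]{FM} then take the form
(\ref{three}), with
\[
a(2n)=v(n),\quad a(2n+1)=1,\quad q_0(2n)=q_0(2n+1)=p(n).
\]
The classical facts quoted after (\ref{three}) hold again, with
$\deg p=1$ and $\deg v=2$. In the components $(p,v)$, with shifts taken
on the original lattice,
\[
\rho_{-1}=\binom10,\quad\rho_0=\binom p{2v},\quad
\rho_1=\binom{p^2+2(n+2)v^{(1)}-2nv}
{v\big((2n+3)p-(2n-1)p^{(-1)}\big)} .
\]

\step1 As before, $Q$ is basic and rigid. For constant $p$ and $v$ we
have $Q=aE+p+aE^{-1}$, so $h_k(0)+h_k(1)$ is a polynomial in $p$ of
degree $k$. Its $p$-derivative is the value of $\delta h_k/\delta u$ at
an odd site. So $h_1,h_2,\dots$ are independent modulo trivial
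densities.

\step2 Step 2 of Example 4.1 applies unchanged, because
$\varepsilon^{(1)}=\varepsilon^{(-1)}$. In addition, $\rho_{-1}$ is a
symmetry with $L_{\rho_{-1}}Q=1$. So $\rho_l$ is a master symmetry of
weight $l$ for every $l\ge-1$.

\step3 Let $X\in\N$ have order $\le0$ and weight $\le-2$. Summed over
the sites $2n,2n+1$ and taken modulo differences, the densities $h_1$,
$D_{\rho_1}h_1$ and $h=D_{\rho_1}^2h_1$ are
\[
2p,\qquad 2p^2+4v,\qquad 4p^3+12v(p+p^{(-1)}).
\]
Thus $\gamma=\delta h/\delta u$ has order $1$ and $\pa_1\gamma=12$, so
$h$ is regular. By (\ref{act}), $h\equiv\res g(Q)$ with $\deg g=3$, and
$D_Xh$ is equivalent to a multiple of $h_1$. Lemma \ref{point} shows
that $X$ is a point field.

We have $L_XQ=O(-1)$. The coefficient of $E$ gives
$D_Xa=a(\pa_0X-E\pa_0X)$. At odd sites this says that $X(2n+1)$ and
$X(2n+2)$ are affine functions with a common slope $\alpha_n$. At even
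sites it says that $X(2n)=(\alpha_{n-1}-\alpha_n)u(2n)$. Hence
$\alpha_n=0$, $X(2n)=0$ and $X'=0$. The coefficient of $E^0$ now gives
$D_Xq_0=0$, so $X(2n+1)=0$.

\step4 We argue as in Example 4.1, with $w_0=-2$, and obtain the second
row of Theorem \ref{list}. The local weights are $1,0,-1$, so the bound
of Theorem \ref{sl2} is attained.

\medskip\noindent{\bf Example 4.3.} {\it The Bogoyavlensky lattices.}
Let
\[
K=u\sum_{j=1}^m(u^{(j)}-u^{(-j)}),\qquad m\ge2,\qquad\rho_0=u .
\]
Wang \cite[Theorems 2 and 3]{W1} proved that
\[
Q=u(E-E^{-m})\Delta^{-1}\prod_{i=1}^m
(E^{m+1-i}u-uE^{-i})(E^{m-i}u-uE^{-i})^{-1}=uE^m+\cdots,
\]
with factors ordered from left to right, is a recursion operator. She
also gave $K_e=Q^{e-1}K$ explicitly. It is a homogeneous polynomial
symmetry of degree $e+1$ and order $em$.

\step1 We establish two facts about coefficients in $\B$.

\smallskip
(i) \emph{If $zu^{(N)}=uz^{(m)}$ and $m\nmid N$, then $z=0$.}

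For local $z$ we have
$z(n+jm)=z(n)\prod_{i=0}^{j-1}u(n+im+N)/u(n+im)$, and nothing cancels
in the product. If $z(n)\ne0$, this contradicts locality for large $j$.
For $z\in\B$ we apply this first to the coefficients of the
$\theta_\alpha$ and then to $z$. This proves (i).

Put $B=Q-K'$. Then $[K',B]=D_KQ=O(m)$, so $B=O(0)$ by (i). The
coefficient of $E^m$ gives $(E^m-1)\res B=K/u$, so that
$\res B=\sum_{j=0}^mu^{(-j)}$ by homogeneity. Therefore
\[
Q=uE^m+uE^{m-1}+\cdots,\qquad h_1\equiv(m+1)u .
\]

(ii) \emph{If $Z=c+zE^{-1}+\cdots$ and $[Z,Q]=-\beta Q+O(0)$ with
$\beta\in\C$, then $\beta=0$ and $c\in\C$.}

The coefficients of $E^m$ and $E^{m-1}$ give
\[
c^{(m)}-c=\beta,\qquad zu^{(-1)}-uz^{(m)}=\sigma u,\qquad
\sigma=c^{(m-1)}-c^{(m)} .
\]
The element $c-\beta n/m$ is $E^m$-invariant. It is therefore a sum of
eigenvectors of $E$, each a constant multiple of some $\zeta^n$ with
$\zeta^m=1$. So $c$ and $\sigma$ depend on $n$ alone. By (i) with
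$N=-1$, the coefficients of the $\theta_\alpha$ in $z$ vanish.

Suppose that $z$ depends on $u$, and let $i\le j$ be the least and the
greatest index with $\pa_iz\ne0$ and $\pa_jz\ne0$. Applying $\pa_{j+m}$
to the second equation shows that $j\le-m$. Applying $\pa_i$ shows that
$i\ge-1$. This is impossible for $m\ge2$. So $z$ depends on $n$ alone,
and then $z=\sigma=0$. Thus $c$ is constant and $\beta=0$, which proves
(ii).

\step2 Let $Y$ have order $N>wm$ and $[Y,Q]=O((w+1)m)$. By (i) we have
$N=em$ with $e\ge w+1$. Then $Z=YQ^{-e}$ satisfies $[Z,Q]=O(0)$, and
its leading coefficient is constant by (ii). Subtracting multiples of
powers of $Q$, we see that $Q$ is rigid. The same argument shows that
the centralizer of $Q$ is $\{g(Q)\}$. If instead $L_KY=0$, then (i)
again gives $N=em$, and $[Z,Q]=[Z,B]-D_KZ=O(0)$. So (ii) applies once
more, and $Q$ is basic.

At a constant $u=c$, with $x=E^{-1}$, we have
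\[
Q=c\,\frac{(1-x^{m+1})^{m+1}}{x^m(1-x)(1-x^m)^m}
=c\,\frac{(1+s_\pm)^{m+1}}{s_\pm^m},\qquad
s_\pm=\sum_{j=1}^mx^{\pm j}.
\]
Since $s_+/s_-=x^{m+1}$, we have $(m+1)\,dx/x=ds_+/s_+-ds_-/s_-$. The
residue of $s_\pm^{j-1}ds_\pm$ at $x=0$ vanishes for $j\ne0$. For $j=0$
it equals $1$ and $-m$ respectively. Hence
$h_k=\binom{k(m+1)}kc^k$, and $h_1,h_2,\dots$ are independent modulo
trivial densities.

\step3 Suppose that $X\in\B$ has a law $f=\beta\la^{w+1}+\cdots$ with
$w\ge1$. Then
\[
[X',Q]=D_XQ-f(Q)=-\beta Q^{w+1}+O(wm).
\]
By rigidity $X'=g(Q)+ZQ^w$ with $Z=O(0)$, so $[Z,Q]=-\beta Q+O(0)$. By
(ii) we get $\beta=0$. Thus no field in $\B$ has positive weight.

\step4 By Theorem \ref{conv} and Step 3, a master symmetry in $\B$ has
weight at most $0$. Subtracting a multiple of $\rho_0$ makes the weight
negative. By Step 3 of Example 4.1, Theorem \ref{compl} applies with
$w_0=-1$. This completes the proof of Theorem \ref{list}.

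\section{Concluding remarks}

The passage from nonisospectral flows to master symmetries in
\cite{FM} can be reversed, with the formal recursion operator serving
as the spectral problem. For the two lattices of \cite{FM}, the zero
curvature construction gives every weakly nonlocal master symmetry,
once the shift $\rho_{-1}$ of the Toda lattice is included. In
particular, in all three examples a symmetry of this class that is
polynomial in $t$ is at most linear in $t$. For the Bogoyavlensky
lattices with $m\ge2$, a master symmetry generating the hierarchy
cannot be local, or even linear in the potentials of conserved
densities. So the stronger nonlocality met in \cite{ZTOF,W1} cannot be
reduced to this form.

A nontrivial canonical density is needed for Theorem \ref{sl2}. The
equation $u_t=u^{(1)}$ has the basic operator $Q=E$, and the local
fields $nu^{(l)}$ are master symmetries with the laws $\la^{l+1}$ for
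all $l\in\mathbb Z$.

Three situations are not covered here. They are systems that cannot be
written as one scalar equation with invertible leading coefficient,
nonlocal fields outside $\B$, and master symmetries that also move the
parameters of the equation, as in \cite{CY}.

\end{document}
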